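# Kinetics of diffusion-limited catalytically-activated trapping: exact rate constant and survival law beyond the Wilemski–Fixman closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the reaction $A+B\to B$ in three dimensions when both species diffuse and can react only inside immobile, randomly placed catalytic spheres of radius $R$. The known rate constant rests on the Wilemski–Fixman closure, whose error is not controlled. We solve the problem without closure in the limit where $A$ is unlikely to react within one diffusion time $R^2/D_A$, with $D_B/D_A$ bounded below. This covers dilute catalysts at any concentration of $B$, dilute $B$ at any concentration of catalysts, and weak reactivity. We prove that a single variational formula gives the logarithm of the survival probability, uniformly in time. It yields the exact rate constant as a many-body capacity, a sharp end of the exponential stage, and the crossover to stretched-exponential decay. For dilute catalysts and fast $B$ particles the rate constant is found in closed form.

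## I. Introduction

Many reactions in heterogeneous catalysis and in cells require two mobile partners to meet at a fixed site. The simplest scheme is

$$A+B+C\xrightarrow{\,k\,}B+C, \tag{1}$$

where $A$ and $B$ diffuse with coefficients $D_A$ and $D_B$, and $C$ is an immobile sphere of radius $R$. We write $b=[B]$, $c=[C]$, and $P(t)$ for the survival probability of an $A$ particle.

Bénichou, Coppey, Moreau and Oshanin [1] applied the closure of Wilemski and Fixman [2] to this scheme. They found $P(t)\simeq\exp(-k_{\rm WF}bt)$, with

$$\frac1{k_{\rm WF}}=\frac1{kc}+\frac{b}{\frac56\,4\pi D_ARc}+\frac1{g\pi^3R^4c}+\frac1{\frac{385}{334}\,4\pi R(D_A+D_B)} \tag{2}$$

and an explicit function $g(D_A,D_B)$. They noted that the neglected correlations could not be estimated. A separate argument, based on regions free of catalysts, showed that the exponential law must eventually fail.

The $R^4$ term reflects diffusion of an $AB$ pair in six dimensions. This picture was developed by Oshanin and Blumen [3], using a truncated hierarchy, and by Flegg [4] for reactions of any order. Variational principles for steady reaction rates go back to Doi [5] and to Rubinstein and Torquato [6].

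More is known for static traps that are always active. Donsker and Varadhan [7] proved the asymptotic law $\ln P\propto-t^{3/5}$, and Barkema, Biswas and van Beijeren [8] observed the crossover to it numerically. For traps whose strength or density is scaled critically with time, Merkl and Wüthrich [9] and van den Berg, Bolthausen and den Hollander [10] obtained variational formulas with a sharp transition. These are the closest rigorous results, and the form of our functional is taken from them. They do not apply to Eq. (1), because one cloud of $B$ particles switches all catalysts on and off, and so correlates them in space and time.

Here we replace Eq. (2) by an asymptotically exact law, Eq. (21), valid at all times. It requires neither $b$ nor $c$ in particular to be small, but only that the reaction be slow on the scale $R^2/D_A$.

Section II defines the model, and Section III derives matching bounds on $P(t)$. Section IV evaluates the rate constant and compares it with Eq. (2). Section V treats long times, and Section VI concludes. Auxiliary estimates are proved in the Appendix.

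## II. Model and basic equations

We use the model of Ref. [1] in infinite volume. The $A$ particle follows a Brownian path $X_t$. The $B$ particles form a stationary Poisson cloud $\omega_t$ of independent Brownian particles, and the catalysts form an independent Poisson set $\mathcal C$. Let $h_z$ be the indicator of the ball of radius $R$ about $z$. For a set $S$ of catalysts the sink is

$$V_S(x,\omega)=\kappa\sum_{z\in S}h_z(x)\sum_{y\in\omega}h_z(y),\qquad \kappa=\frac{k}{(4\pi R^3/3)^2}, \tag{3}$$

and

$$P(t)=\mathbb E\exp\Big[-\int_0^tV_{\mathcal C}(X_s,\omega_s)\,ds\Big]. \tag{4}$$

Equivalently, each pair of a catalyst $z$ and a $B$ particle $Y$ produces *marks* at rate $\kappa h_z(X_s)h_z(Y_s)$, without affecting the motion. Survival means that no mark has occurred. Quantities at $k=\infty$ are defined as monotone limits.

Let $\mathbb E_B$ be the Poisson average over $\omega$, and put $(f,f')=\int dx\,\mathbb E_B ff'$. The free motion is reversible for this scalar product. The killed motion has semigroup $e^{-tH_S}$ and quadratic form [11]

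$$\mathcal E_S(u)=\int e_S[u]\,dx,\qquad e_S[u]=\mathbb E_B\Big[D_A|\nabla_xu|^2+D_B\sum_{y\in\omega}|\nabla_yu|^2+V_Su^2\Big]. \tag{5}$$

For finite $S$, let $n_S(t)=\int dx\,\mathbb P_x(S\text{ produces a mark in }[0,t])$. The *capacity* of the cluster $S$ is

$$K(S)=\lim_{t\to\infty}\frac{n_S(t)}t=\inf_w\mathcal E_S(1-w), \tag{6}$$

where $w$ runs over the form domain. We write $K_1=K(\{0\})$.

Let $S_a$ be the set of catalysts in a cube of side $a$, and define

$$\Gamma=\frac{\mathbb EK(S_a)}{a^3},\qquad \Psi(y)=-\frac1{a^3}\ln\mathbb E\,e^{-yK(S_a)}, \tag{7}$$

$$F(t)=\inf_{\int\phi^2=1}\int_{\mathbb R^3}\Big[D_At\,|\nabla\phi|^2+\Psi(t\phi^2)\Big]dx. \tag{8}$$

We call $a$ *$\eta$-admissible*, for $0<\eta<1$, if

$$R\le\eta a,\qquad K_1\le\eta\,\Gamma a^3,\qquad \Gamma a^2\le\eta D_A. \tag{9}$$

Such a cube is much larger and much more reactive than one catalyst, yet nearly transparent to $A$. Section IV A shows that it exists whenever the reaction is slow.

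Throughout, $D_B\ge\gamma D_A$ for a fixed $\gamma>0$, and $M$ denotes constants that depend at most on $\gamma$. The Appendix proves Eq. (6) and the following facts.

**(a)** $n_S(t)\ge tK(S)$ for all $t$.

**(b)** $K$ is increasing in $S$, with $K(S\cup\{z\})\le K(S)+K_1$ and $0<K_1\le4\pi D_AR$. Moreover,

$$K(S)\ge K_1\sum_{z\in S}\Big(1-\sum_{z'\in S\setminus\{z\}}\frac{2R}{|z-z'|}\Big). \tag{10}$$

**(c)** Let $S$ lie in a cube of side $a\ge R$, and let $r\ge4a$. There is a function $0\le u_S\le1$, equal to $1$ when $x$ is farther than $r$ from the centre, with $\mathcal E_S(u_S)\le(1+Ma/r)K(S)$.

**(d)** For a time interval $I$, let $G_1(I)$ be the diameter of the path $X(I)$. Let
$$G_2(I)=\int dy\,\mathbb P_y\big(|Y_s-X_s|\le2R\text{ for some }s\in I\big),$$
where only the $B$ path $Y$ is averaged. For $G=G_1([0,T])$ or $G=G_2([0,T])$, and any $q>0$,

$$\int dx\,\mathbb P_x(S\text{ marks in }[0,T],\ G>2q)\le2\,n_S(T)\,\mathbb P(G>q). \tag{11}$$

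**(e)** $\Psi$ is increasing and concave, with $\Psi'(0)=\Gamma$, $\Psi(\infty)=c$ and

$$\frac\Gamma{K_1}\big(1-e^{-K_1y}\big)\le\Psi(y)\le c\big(1-e^{-K_1y}\big). \tag{12}$$

Let $\hat\Psi$ be defined as in Eq. (7), with $\hat K=\min(K,2\Gamma a^3)$ in place of $K$. If $a$ is $\eta$-admissible, then $\hat\Psi\ge(1-\eta)\Psi$.

We also use the mean volume swept by a diffusing ball of radius $\rho$ in time $t$. It equals $4\pi D\rho t+8\rho^2\sqrt{\pi Dt}+\frac43\pi\rho^3$ [12], which is at most $M\rho(Dt+\rho^2)$.

To bound $F$, put $\ell=(D_A/\Gamma)^{1/2}$, $t_1=\ell^3/K_1$ and $N=\Gamma t_1$. Conditions (9) give $N\ge\eta^{-5/2}$. Spreading $\phi$ out shows that $F(t)\le\Gamma t$. Using Eq. (12) and measuring lengths in units of $\ell$ gives $F(t)\ge Nf(t/t_1)$, where

$$f(\tau)=\inf_{\int\phi^2=1}\int\big[\tau|\nabla\phi|^2+1-e^{-\tau\phi^2}\big]dx. \tag{13}$$

We have $1-e^{-y}\ge y-y^{5/3}$, and the Hölder and Sobolev inequalities give $\int|\phi|^{10/3}\le\frac15\|\nabla\phi\|^2$. Hence $f(\tau)=\tau$ for $\tau\le1$. For $\tau\ge1$, rescaling lengths by $\tau^{1/5}$ gives $f(\tau)\ge\tau^{3/5}f(1)$. Therefore

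$$F(t)=\Gamma t\quad(t\le t_1),\qquad F(t)\ge N(t/t_1)^{3/5}\quad(t\ge t_1). \tag{14}$$

## III. Solution of the survival problem

We prove that $P(t)\approx e^{-F(t)}$ by bounding $P$ from both sides. We take $k<\infty$ and $t>0$, and use units with $a=D_A=1$. Conditions (9) then read $R\le\eta$, $\Gamma\le\eta$ and $K_1\le\eta\Gamma$.

We fix a small $\delta>0$ and take $\eta$ sufficiently small in terms of $\delta$ and $\gamma$. Constants $M_\delta$ may depend on $\delta$ and $\gamma$, but on nothing else.

### A. Lower bound

Choose a compactly supported, normalized $\phi_0\ge0$ for which the functional in Eq. (8) is at most $(1+\delta)F(t)$. Then $\|\nabla\phi_0\|^2\le2\Gamma$.

Let $\phi$ be the convolution of $\phi_0$ with a standard mollifier of radius $\delta^{-2}$. Tile space with unit cubes $\square$, containing catalysts $S_\square$ of capacity $K_\square$. Let $\phi_\square$ be the maximum of $\phi$ within distance $r=1/\delta$ of the centre of $\square$, and let $\phi_*$ equal $\phi_\square$ on $\square$. Young's inequality gives $\|\phi\|\le1$, $\|\nabla\phi\|\le\|\nabla\phi_0\|$, and

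$$\|\Delta\phi\|\le M\delta^2\|\nabla\phi_0\|,\qquad \|\phi-\phi_0\|+\|\phi_*-\phi_0\|\le M_\delta\|\nabla\phi_0\|. \tag{15}$$

Take the functions $u_\square$ of (c), and put

$$u=\min_{\square:\,\phi_\square>0}u_\square,\qquad U=\sum_\square K_\square\phi_\square^2 .$$

On the support of $\phi$ we have $e_{\mathcal C}[u]\le\sum e_{S_\square}[u_\square]$ and $(1-u)^2\le\sum(1-u_\square)^2$. Fact (c) and the Poincaré inequality in a ball of radius $r$ then give

$$\int\phi^2e_{\mathcal C}[u]\le(1+M\delta)U,\qquad\|\phi(1-u)\|^2\le M\delta^{-2}U .$$

Integrating by parts and using Eq. (15),

$$\mathcal E_{\mathcal C}(\phi u)=\int\phi^2e_{\mathcal C}[u]+\|\nabla\phi\|^2+(1-u^2,\phi\Delta\phi)\le(1+M\delta)\big(\|\nabla\phi_0\|^2+U\big).$$

Since $\mathbb EU=\Gamma\|\phi_*\|^2\le2\Gamma$, the event $U\le2\Gamma/\delta$ has probability at least $1-\delta$. On this event, $\|\phi u\|^2\ge1-\delta$.

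Now write $H=H_{\mathcal C}$. We have

$$P(t)\ge\mathbb E(\phi^2,e^{-tH}1)\ge\mathbb E(\phi,e^{-tH}\phi)\ge\mathbb E(\phi u,e^{-tH}\phi u)\ge\mathbb E\Big[\|\phi u\|^2e^{-t\mathcal E_{\mathcal C}(\phi u)/\|\phi u\|^2}\Big].$$

The four steps use, in order, translation invariance; reversibility with $2\phi(X_0)\phi(X_t)\le\phi(X_0)^2+\phi(X_t)^2$; positivity of the semigroup; and Jensen's inequality for the spectral measure.

The indicator of $U\le2\Gamma/\delta$ and the exponential of $-U$ both decrease with $U$, so they are positively correlated. Using Jensen's inequality again, and the independence of the cubes,

$$P(t)\ge(1-\delta)^2\exp\Big\{-(1+M\delta)\Big[t\|\nabla\phi_0\|^2+\int\Psi(t\phi_*^2)\Big]\Big\}.$$

By concavity, $y\mapsto\sqrt{\Psi(y^2)}$ is Lipschitz with constant $\sqrt\Gamma$. Replacing $\phi_*$ by $\phi_0$ therefore changes $(\int\Psi)^{1/2}$ by at most $M_\delta\sqrt{\eta t}\,\|\nabla\phi_0\|$. We obtain

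$$P(t)\ge(1-2\delta)\,e^{-(1+M\delta)F(t)}. \tag{16}$$

### B. Removing the memory of the $B$ particles

For the upper bound we may discard marks freely. Tile space with cubes $\square$ of side $1+2\delta$, and keep only the catalysts $S_\square$ in the concentric unit cubes. In this subsection and the next, the finite sets $S_\square$ are fixed and arbitrary.

Put $T=\delta^3$ and $T'=(1+\delta)T$. Let $I_j$ be the interval of length $T$ centred in $[jT',(j+1)T']$. Call $I_j$ *good* if

$$G_1(I_j)\le\delta/2,\qquad G_2(I_j)\le(1+D_B)RT/\delta .$$

This property depends only on $X$. Each of $G_1$ and $G_2$ exceeds half its threshold with probability at most $M\delta$. For $G_1$ this is Doob's inequality; for $G_2$ it follows from the mean swept volume and Markov's inequality. By Eq. (11), bad paths carry at most a fraction $M\delta$ of $n_{S_\square}(T)$.

We discard all marks outside good intervals. If the path in a good interval touches a catalyst of $S_\square$, it stays in $\square$ throughout that interval.

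Fix $X$ and a time $nT'$. The probability of no mark is $e^{-b\Phi}$, where

$$\Phi=\int dy\,\mathbb P_y(Y\text{ marks in some good }I_j,\ j<n).$$

Let $\Phi_j$ be the same quantity for $I_j$ alone, with $\Phi_j=0$ if $I_j$ is bad. A mark requires $|X-Y|\le2R$, so $\Phi_j\le(1+D_B)RT/\delta$.

The intervals $I_j$ and $I_i$, $i>j$, are at least $(i-j)\delta T$ apart. Bounding the heat kernel of $Y$ by its maximum, a particle that marks in $I_j$ marks in a later interval with conditional probability at most

$$\sum_{i>j}\frac{\Phi_i}{[4\pi D_B(i-j)\delta T]^{3/2}}\le M_\delta R\le\delta .$$

Classifying the $B$ paths by their last marked interval gives $\Phi\ge(1-\delta)\sum_j\Phi_j$. By convexity,

$$e^{-b\Phi}\le\prod_{j<n}\big[1-(1-\delta)(1-e^{-b\Phi_j})\big].$$

Each factor involves only one time interval. With $p_t=e^{t\Delta}$, the survival kernel at time $nT'$ is thus at most $\mathcal T^n$, where

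$$\mathcal T=p_{\delta T/2}\Big(p_T-\sum_\square Q_\square\Big)p_{\delta T/2}. \tag{17}$$

Here $Q_\square(x,x')$ is $1-\delta$ times the density for going from $x$ to $x'$ in time $T$ along a good path that is marked by $S_\square$. This kernel is nonnegative, symmetric by time reversal, and supported in $\square\times\square$. Also $\sum Q_\square\le p_T$ pointwise. By (a), the total mass of $Q_\square$ satisfies

$$\iint Q_\square\ge(1-M\delta)TK_\square\ge(1-M\delta)\,T'|\square|\,\hat K_\square,$$

after enlarging $M$.

### C. An effective Schrödinger operator

Let $W$ equal $\hat K_\square$ on $\square$, and let $\lambda$ be the bottom of the spectrum of $-\Delta+W$. Then $0\le W\le2\eta$ and $0\le\lambda\le2\eta$.

The kernel of $\mathcal T$ is symmetric and nonnegative. Its norm is therefore the supremum of $(v,\mathcal Tv)$ over normalized $v\ge0$. For such $v$, put

$$\chi=p_{\delta T/2}v,\qquad\psi=p_{T'/2}v,\qquad d=1-\|\psi\|^2 .$$

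Then

$$1-(v,\mathcal Tv)=d+\sum_\square(\chi,Q_\square\chi)\ge d+(1-M\delta)T'\sum_\square|\square|\hat K_\square\min_\square\chi^2 .$$

Let $o_\square=\max_{x,x'\in\square}|\chi(x)-\psi(x')|$. The Sobolev embedding in each tile gives

$$\sum_\square o_\square^2\le M\big(\|\nabla\chi\|^2+\|\nabla^2\chi\|^2+\|\nabla\psi\|^2+\|\nabla^2\psi\|^2+\|\chi-\psi\|^2\big)\le M_\delta\,d .$$

The last step holds because, in Fourier space, each term has a multiplier at most $M_\delta(1-e^{-T'q^2})$.

On $\square$ we have $\min_\square\chi^2\ge(1-\delta)\psi^2-o_\square^2/\delta$. Also $d\ge T'\|\nabla\psi\|^2$, since $1-e^{-y}\ge ye^{-y}$. Hence

$$1-(v,\mathcal Tv)\ge(1-M_\delta\eta)d+(1-M\delta)T'\!\int W\psi^2\ge(1-M\delta)T'\lambda\,(1-d).$$

If $d>\delta$, we use instead $1-(v,\mathcal Tv)\ge d>T'\lambda$. In both cases,

$$\|\mathcal T\|\le e^{-(1-M\delta)T'\lambda}. \tag{18}$$

### D. Average over the catalysts

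Put $s=\max(t,t_1)$ and $F_s=F(s)$. By Eq. (14), $F_s\ge N$ and $tF_s/s=F(t)$.

Let $L'=[s/(\delta F_s)]^{1/2}$; this is at least $1$ because $F_s\le\Gamma s$. Let $\Lambda$ be the smallest cube made of tiles whose side $L$ is at least $L'F_s/\delta$. Replace the catalysts outside $\Lambda$ by periodic copies of those inside. Paths that stay in $\Lambda$ are unaffected.

Start $A$ uniformly in the concentric cube $\Lambda'$ of side $(1-\delta)L$. It leaves $\Lambda$ by time $t$ with probability at most $6e^{-\delta^2L^2/16s}\le\delta e^{-F_s}$. The other paths contribute at most $\mathbb E(1_{\Lambda'},\mathcal T^n1_\Lambda)/|\Lambda'|$, with $n=\lfloor t/T'\rfloor$. By Eq. (18),

$$P(t)\le\delta e^{-F(t)}+(1+M\delta)\,\mathbb E\,e^{-(1-M\delta)t\lambda}. \tag{19}$$

We next localize $\lambda$ by a standard device (see, e.g., Ref. [13]). Multiply a trial function by translates of the Dirichlet ground state of a cube of side $L'$, and integrate over the translation. This raises the energy by exactly $3\pi^2/L'^2$. Thus

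$$s\lambda\ge\min_{\mathcal B}s\lambda_{\mathcal B}-3\pi^2\delta F_s,$$

where $\lambda_{\mathcal B}$ is the lowest Dirichlet eigenvalue of $-\Delta+W$ in a cube $\mathcal B$ of $\nu=(\lceil L'\rceil+1)^3$ tiles. By periodicity there are at most $L^3$ different such cubes. Within each of them the $\hat K_\square$ are independent.

Introduce the Cramér transform $J(x)=\sup_{y\ge0}[\hat\Psi(y)-yx]$. The set $\{J>q\}$ is a union of nested half-lines, each of probability at most $e^{-q}$ by Markov's inequality. Hence (cf. Ref. [14])

$$\mathbb E\,e^{(1-\delta)J(\hat K)}\le1/\delta .$$

On each tile, $s\phi^2\hat K_\square\ge\hat\Psi(s\phi^2)-J(\hat K_\square)$. Integrating and using (e),

$$s\lambda_{\mathcal B}\ge(1-\eta)F_s-(1+2\delta)^3\sum_{\square\subset\mathcal B}J(\hat K_\square).$$

With $\theta=(1-\delta)(1+2\delta)^{-3}$, it follows that

$$\mathbb E\,e^{-\theta s\lambda}\le L^3\,\delta^{-\nu}\,e^{-(1-M\delta)F_s}.$$

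The prefactor is negligible. Indeed, Eq. (14) gives

$$L'^3\le\delta^{-3/2}\Gamma^{-3/2}(s/t_1)^{3/5}\le\delta^{-3/2}\frac{K_1}{\Gamma}F_s\le\delta^{-3/2}\eta F_s .$$

Thus $\nu\le M_\delta\eta F_s$ and $L\le M_\delta F_s^{4/3}$. Since $F_s\ge\eta^{-5/2}$, we get $L^3\delta^{-\nu}\le e^{\delta F_s}$.

Finally, $t\le s$, so Jensen's inequality transfers the estimate from time $s$ to time $t$. Equation (19) becomes

$$P(t)\le(1+M\delta)\,e^{-(1-M\delta)F(t)}. \tag{20}$$

### E. The survival law

No constant above depends on $k$. As $k\uparrow\infty$, the ratio of $\Psi$ to its limit increases to $1$, uniformly on $[0,\infty]$ by Dini's theorem. The bounds therefore extend to $k=\infty$. Equations (16) and (20) prove our central result.

**Theorem.** *For every $\varepsilon,\gamma>0$ there is an $\eta>0$ with the following property. For all $b,c,R,D_A>0$, all $0<k\le\infty$, all $D_B\ge\gamma D_A$, and every $\eta$-admissible $a$,*

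$$\boxed{\ \big|\ln P(t)+F(t)\big|\le\varepsilon\,[1+F(t)]\quad\text{for all }t\ge0.\ } \tag{21}$$

## IV. Effective reaction rate

Define $k_{\rm eff}$ through the mean lifetime, $1/(bk_{\rm eff})=\int_0^\infty P\,dt$. By Eqs. (14) and (21), $P(t)$ follows $e^{-\Gamma t}$ up to time $t_1$. Later times contribute at most $M\Gamma^{-1}N\int_1^\infty e^{-N\tau^{3/5}/2}d\tau=o(1/\Gamma)$ to the integral. Hence, as $\eta\to0$,

$$k_{\rm eff}=[1+o(1)]\,\frac{\mathbb EK(S_a)}{b\,a^3}. \tag{22}$$

This replaces Eq. (2).

### A. Range of validity

Let $T_0=R^2/D_A$. We show that an $\eta$-admissible $a$ exists whenever

$$1-P(T_0)\le\eta^5/M. \tag{23}$$

By Eq. (11), at least half of $n_{S_a}(T_0)$ comes from paths of diameter at most $MR$. These start within distance $MR$ of the cube. After averaging over the catalysts, each starting point is marked with probability at most $1-P(T_0)$. With (a), this gives

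$$\Gamma\le M[1-P(T_0)]/T_0\qquad(a\ge R).$$

Under Eq. (23), the first and third conditions in (9) therefore hold at $a_1=4\pi R/\eta^2$.

By (b), $\mathbb EK(S_a)$ is continuous in $a$. It is also unbounded, by Eq. (10) applied to widely separated catalysts. Take the smallest $a\ge a_1$ with $\mathbb EK(S_a)\ge K_1/\eta$. If $a>a_1$, then $\Gamma a^3=K_1/\eta\le4\pi D_AR/\eta\le\eta D_Aa$. In either case $a$ is admissible.

A reaction requires that $A$ meet a catalyst, that it come within $2R$ of a $B$, and that a mark occur. Taking the mean number of each kind of event,

$$1-P(T_0)\le M\min\Big\{cR^3,\ \ bR^3\Big(1+\frac{D_B}{D_A}\Big),\ \ \frac{kbcR^2}{D_A}\Big\}.$$

It is thus enough that *any one* of these three numbers be small.

### B. Dilute catalysts

Let $cR^3\to0$, and choose $a=c^{-1/3}(cR^3)^{-1/12}$. Averaging the bounds in (b) gives

$$cK_1(1-McRa^2)\le\Gamma\le cK_1 .$$

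Here $cRa^2\to0$ and $ca^3\to\infty$, so $a$ is eventually admissible for any $\eta$. Uniformly in $b$ and $k$,

$$k_{\rm eff}=[1+o(1)]\,cK_1/b. \tag{24}$$

When $D_A\ll D_B$, $K_1$ can be computed. Put $\Theta(y)=1-\tanh\sqrt y/\sqrt y$. A ball with absorption rate $\kappa$ has steady rate constant $4\pi DR\,\Theta(\kappa R^2/D)$ [5]. Define

$$\mu=4\pi D_BRb\,\Theta(\kappa R^2/D_B),\qquad K_*=4\pi D_AR\,\Theta(\mu R^2/D_A).$$

We claim that, for $\sigma=(D_A/D_B)^{1/5}\le1/2$ and all $b$ and $k$,

$$K_*\le K_1\le(1+M\sigma)K_*. \tag{25}$$

*Lower bound.* Hold $A$ fixed inside the catalyst. By the argument for (a), applied to one $B$ particle, the survival probability is at most $e^{-\mu t}$. Bounded functions of $\omega$ are dense, so the corresponding operator has spectrum in $[\mu,\infty)$. With $\phi=(\mathbb E_Bu^2)^{1/2}$, it follows that

$$\mathcal E_{\{0\}}(u)\ge\int\big(D_A|\nabla\phi|^2+\mu h_0\phi^2\big)\ge K_* .$$

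*Upper bound.* Let $1-w_0(y)$ be the steady profile of $B$ around the absorbing ball, so that $w_0\le R/|y|$. Put $w=(w_0-\sigma)_+/(1-\sigma)$, which vanishes for $|y|\ge R/\sigma$. Let $\alpha(x)$ fall linearly from $1$ at $|x|=R$ to $0$ at $|x|=(1+\sigma)R$.

With $\xi(x,y)=1-\alpha(x)w(y)$, take the trial function

$$u=\frac{\phi(x)}{Z(x)}\prod_{y\in\omega}\xi(x,y),$$

where $Z$ is fixed by $\mathbb E_Bu^2=\phi^2$. Under the weight $u^2$, the cloud is Poisson with density $b\xi^2$. Therefore

$$e_{\{0\}}[u]=D_A|\nabla\phi|^2+b\phi^2\!\int\!dy\,\big[D_A|\nabla_x\xi|^2+D_B|\nabla_y\xi|^2+\kappa h_0(x)h_0(y)\xi^2\big].$$

The coefficient of $\phi^2$ vanishes for $|x|>(1+\sigma)R$. Its last two terms total at most $(1-\sigma)^{-2}\mu$. By the Poincaré inequality, its first term is at most $M\sigma^{-4}(D_A/D_B)\mu=M\sigma\mu$. Minimizing over $\phi$ and rescaling the ball proves Eq. (25).

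For $cR^3\to0$ and $D_A/D_B\to0$ we thus have, uniformly in $b$ and $k$,

$$k_{\rm eff}\sim\frac{4\pi D_ARc}{b}\;\Theta\!\left(\frac{4\pi D_BR^3b}{D_A}\;\Theta\!\Big(\frac{9k}{16\pi^2D_BR^4}\Big)\right). \tag{26}$$

### C. Dilute $B$ particles

Define the six-dimensional capacity

$$\operatorname{Cap}(S)=\inf_{1-u\in H^1(\mathbb R^6)}\iint\Big[D_A|\nabla_xu|^2+D_B|\nabla_yu|^2+\kappa\sum_{z\in S}h_z(x)h_z(y)\,u^2\Big]dx\,dy .$$

As in Eq. (6), the mean number of $B$ particles that mark by time $t$, integrated over the starting point of $A$, is asymptotic to $bt\operatorname{Cap}(S)$. This number bounds $n_S(t)$ from above.

For a lower bound, count a particle only if no other particle marks after its first mark. At most one particle is then counted. Since the other particles form an independent Poisson cloud,

$$(1-q)\,b\operatorname{Cap}(S)\le K(S)\le b\operatorname{Cap}(S),\qquad q=\sup_x\mathbb P_x(S\text{ ever marks}).$$

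As $b\to0$, $q\to0$ uniformly in $k$. Indeed, $A$ is unlikely to visit $S$ after a long fixed time, and no $B$ is likely to visit it before that time.

By dominated convergence and Eq. (10), every sufficiently large fixed $a$ is $\eta$-admissible once $b$ is small. Equation (22) shows that both of the following limits exist and agree, at any catalyst concentration:

$$\lim_{b\to0}k_{\rm eff}=\lim_{a\to\infty}a^{-3}\,\mathbb E\operatorname{Cap}(S_a). \tag{27}$$

### D. Comparison with the closure

Take $k=\infty$ and $cR^3\to0$.

For $D_A\ll D_B$, put $y=4\pi bR^3D_B/D_A$. The exact value of $bk_{\rm eff}/(4\pi D_ARc)$ is $\Theta(y)$. The function $g$ of Ref. [1] tends to $40D_B/9\pi$, so Eq. (2) gives $\frac56\,y/(y+3)$ instead. The closure yields $5/6$ of the true rate at both small and large $y$.

For $D_A=D_B=D$ and $b\to0$, $k_{\rm eff}/c$ tends to the capacity of the product of two balls. Among sets of given volume, the ball has the least capacity [15]. Therefore

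$$\lim k_{\rm eff}/c\ \ge\ 4\pi^3\Big(\frac{32}{3\pi}\Big)^{2/3}DR^4>9.03\,\pi^3DR^4 .$$

Equation (2) has $g=160D/[9(4\pi-\frac32-12\ln2)]<6.47D$. The true rate is thus at least 39% larger than $k_{\rm WF}$, even at infinite dilution.

## V. Fluctuation-induced behavior at long times

The function $F$ is an infimum of concave functions of $t$, so $F(t)/t$ is nonincreasing. By Eq. (14), there is a time $t_c\ge t_1$ such that $F(t)=\Gamma t$ for $t\le t_c$ and $F(t)<\Gamma t$ for $t>t_c$. This time is finite, because as $t\to\infty$

$$F(t)\sim\min_\rho\Big[\frac{\pi^2D_At}{\rho^2}+\frac{4\pi}3c\rho^3\Big]=\frac53(2\pi^4)^{2/5}c^{2/5}(D_At)^{3/5}. \tag{28}$$

The upper bound in Eq. (28) follows from $\Psi\le c$, taking for $\phi$ the ground state of a ball.

For the lower bound, fix $y_0$ with $\Psi(y_0)\ge(1-\varepsilon)c$. For a near-minimizer $\phi\ge0$, put $\phi_1=\min(\phi,\sqrt{y_0/t})$. Concavity of $\Psi$ gives $\|\phi_1\|^2=O(F(t)/t)\to0$. So $\phi-\phi_1$ has norm tending to $1$, and $\Psi(t\phi^2)\ge(1-\varepsilon)c$ wherever it is nonzero. The Faber–Krahn inequality then gives Eq. (28).

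The exponent $3/5$ is the one suggested in Ref. [1]. The amplitude is that of Donsker and Varadhan [7], and differs from the estimate in Ref. [1]. Equation (21) also determines the whole crossover between the two laws.

For dilute catalysts, the two sides of Eq. (12) agree to relative order $o(1)$, uniformly in $y$. Equation (21) then holds with

$$F(t)=N_0\,f(t/t_0),\qquad N_0=\frac{(D_A/K_1)^{3/2}}{c^{1/2}},\qquad t_0=\frac{N_0}{cK_1}. \tag{29}$$

Here $f$, defined in Eq. (13), is the static-trap function of Refs. [9, 10], and the $B$ particles enter only through $K_1$. When the catalysts are not dilute, they compete for the same $B$ particles. The crossover is then governed by $\Psi$, the free energy of a gas of catalysts with the many-body interaction $K(S)$.

## VI. Conclusion

We have determined the survival probability for reaction (1), without a closure approximation, in the limit where the reaction is slow on the scale $R^2/D_A$. One formula, Eq. (21), holds at all times. It gives the rate constant (22), its limits (24), (26) and (27), and the crossover to stretched-exponential decay.

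The result does not cover fast reactions, for which $1-P(R^2/D_A)$ is of order one, and it is not uniform as $D_B/D_A\to0$. We have not estimated the rate of convergence. Outside the limit of Eq. (26), the capacity is characterized by the variational principle (6) rather than by a closed expression.

## Appendix: Properties of the capacity

We take $k<\infty$; the inequalities for $K$ pass to the limit $k\to\infty$.

**Equation (6) and (a).** Write $H=H_S$ and $V=V_S$. Since $1-e^{-tH}1=\int_0^te^{-sH}V\,ds$, symmetry gives

$$n_S'(t)=(V,1)-\int_0^t(V,e^{-sH}V)\,ds .$$

This decreases in $t$, which proves (a). It also shows that $K=(V,1)-\lim_{s\downarrow0}(V,w_s)$, where $w_s=(H+s)^{-1}V$.

Now $\mathcal E_S(1-w)=(V,1)-2(V,w)+(w,Hw)$. Completing the square gives $\mathcal E_S(1-w)\ge(V,1)-(V,w_s)-s\|w\|^2$ for every $w$, with equality at $w=w_s$. Letting $s\downarrow0$ proves Eq. (6), and shows that $\mathcal E_S(1-w_s)\to K$.

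**(b).** The quantity $n_S(t)$ is the measure of a union of events, one for each catalyst. This gives monotonicity and subadditivity. The mean swept volume gives $K_1\le4\pi D_AR$.

If the $B$ gradients are dropped from Eq. (5), each $\omega$ with a particle in the ball defines an ordinary partially absorbing sphere. Hence $K_1>0$.

For Eq. (10), consider the event that $z$ marks by time $t$ and that $A$ visits no other ball from the first such mark onward. These events are disjoint for different $z$. From inside the ball at $z$, the ball at $z'$ is reached with probability at most $2R/|z-z'|$. The strong Markov property gives Eq. (10).

**(c).** We have $w_s=\mathbb Ee^{-s\tau}$, where $\tau$ is the time of the first mark. All catalytic balls lie within $2a$ of the centre of the cube, taken as the origin. Hence $0\le w_s\le\min(1,2a/|x|)$. For small $s$, take

$$u_S=\min\Big\{1,\ \frac{1-w_s}{1-2a/r}\Big\}.$$

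It equals $1$ for $|x|\ge r$, and its energy is at most $(1-2a/r)^{-2}\mathcal E_S(1-w_s)$.

**(d).** Both functionals are monotone and subadditive in the interval. They are invariant under translations and time reversal. If a mark occurs at time $s$ and $G>2q$, then the functional exceeds $q$ on $[s,T]$ or on $[0,s]$.

In the first case it exceeds $q$ on $[\tau,\tau+T]$, where $\tau$ is the first mark. By the strong Markov property, this event has measure at most $n_S(T)\,\mathbb P(G>q)$. The second case is the time reversal of the first.

**(e).** Monotonicity, concavity and $\Psi'(0)=\Gamma$ are general properties of logarithmic Laplace transforms. The value $\Psi(\infty)=c$ follows because $K$ vanishes only on the empty set. The upper bound in Eq. (12) follows from $K(S)\le K_1|S|$.

For the lower bound, put $\bar K=\Gamma a^3$. The derivative $a^3\Psi'(y)$ is the mean of $K$ under the weight

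$$e^{-yK}=e^{-yK_1|S|}\;e^{y(K_1|S|-K)} .$$

The first factor thins the Poisson set, retaining each point with probability $p=e^{-yK_1}$. The second factor is increasing in $S$, by (b). Increasing functions of a Poisson process are positively correlated (the Harris–FKG inequality [16]). So $a^3\Psi'(y)$ is at least the mean of $K$ for the thinned set.

That mean is at least $p\bar K$, because a marked trajectory stays marked after thinning with probability at least $p$. Integrating over $y$ proves Eq. (12).

Expanding Eq. (12) to second order at $y=0$ gives $\operatorname{Var}K\le K_1\bar K$. Therefore

$$\mathbb E(K-2\bar K)_+\le\frac{\operatorname{Var}K}{4\bar K}\le\frac{K_1}4 .$$

It follows that $\mathbb Ee^{-y\hat K}-\mathbb Ee^{-yK}\le\frac14K_1y\,e^{-2y\bar K}$. Since $\mathbb Ee^{-yK}\ge e^{-y\bar K}$,

$$a^3(\Psi-\hat\Psi)\le\tfrac14K_1y\,e^{-y\bar K}\le\eta\,\bar Ky\,e^{-yK_1}\le\eta\,a^3\Psi ,$$

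where the last two steps use $K_1\le\eta\bar K$ and Eq. (12).
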